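\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wP}{{:}P{:}}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}
\begin{document}

\begin{center}
{\Large\bf Bose-Einstein condensation of a self-interacting field in an
inhomogeneous static spacetime beyond perturbation theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The free energy of a self-interacting scalar theory in a spatially compact
static spacetime is obtained without a loop expansion. The limit taken is
$\lambda\to0$ at fixed $\lambda T^2$, with a cutoff
$T\ll\Lambda\le T^{3/2-\delta}$. For any number of fields and any stable quartic
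potential we prove that the free energy is governed by the minimum of an explicit
effective action. For the $O(2)$ model at exactly fixed charge we prove
Bose-Einstein condensation and determine the critical temperature and the
condensate. The condensed fraction of the charge is at most $1-(T/T_c)^2$, with
equality only if the lowest mode is constant.
\end{abstract}

\noindent PACS number(s): 03.70.+k, 04.62.+v, 05.30.Jp, 11.10.Wx

\head{I. INTRODUCTION}

Bose-Einstein condensation (BEC) of a relativistic field takes place at high
temperature, where particles and antiparticles are both abundant and only their
difference, the charge $Q$, is fixed. For a free field in a static spacetime Toms
found that the condensate carries the fraction $1-(T/T_c)^2$ of the charge,
whatever the geometry \cite{Toms}. Smith and Toms later pointed out that no sharp
transition occurs in a fixed finite volume, and that high temperature expansions
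can mislead on this point \cite{Smith}.

The self-interaction was first treated in flat spacetime \cite{flat}. Lee, Kim and
Kim computed the one-loop effective action of the $O(2)$ model in an ultrastatic
spacetime, and recovered the same fraction in the homogeneous case \cite{LKK}.
They left open the inhomogeneous case, where the condensate obeys a nonlinear
equation. Kirsten and Toms extended the one-loop calculation to general symmetry
groups and to boundaries, and discussed BEC for a constant background field
\cite{KT}. In flat spacetime higher orders of the weak coupling series are known
\cite{BN}, and Brunetti, Fredenhagen and Pinamonti have constructed condensed
equilibrium states as formal power series \cite{BFP}. These works do not bound
the neglected orders.

Nonperturbative results exist for nonrelativistic gases. They include BEC at
positive temperature in scaling limits \cite{DSY}, classical field limits
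\cite{LNR}, convergent expansions \cite{GP}, and a recently announced proof of BEC
for dilute hard spheres in the thermodynamic limit \cite{OAI}. Those gases have
neither pair creation nor vacuum fluctuations of the field. We know of no
corresponding proof for the interacting relativistic field, even on a flat torus.

In this paper we give such a proof, in the regime where the thermal mass is
comparable to the lowest frequencies of the system, and we solve the
inhomogeneous problem. Our basic model has two real fields and the Lagrangian
density
\be
-{\cal L}=\frac12\left(\partial^\mu\phi\cdot\partial_\mu\phi+m^2|\phi|^2
+\xi R|\phi|^2\right)+\frac{\lambda}{4!}|\phi|^4 . \label{lag}
\ee
The first main result (Theorem 1) is that the leading high temperature effective
action is asymptotically exact, for this and for more general models. The second
(Theorem 2) describes the transition at fixed charge. It shows in particular that
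the interaction destroys the universality of the condensed fraction.

The proof draws on the variational approach to Euclidean fields of Barashkov and
Gubinelli, which has been used for semiclassical limits in two dimensions
\cite{BG}; see also Ref.~\cite{KM} for three. As in Ref.~\cite{Aug}, a
transportation inequality is used to bound a free energy. Here the dimension is
four, the Euclidean time circle shrinks, and the chemical potential makes the
Euclidean weight complex. We deal with the last difficulty by splitting the
Hamiltonian before passing to a path integral.

In Sec.~II we define the theory and obtain the effective action as an upper bound
on the free energy. In Sec.~III we prove the matching lower bound. In Sec.~IV we
study the phase transition at fixed charge, and Sec.~V states what remains open.
Two technical steps are carried out in the appendices.

The spacetime is ${\mathbb R}\times\Sigma$ with a general static metric
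\be
ds^2=\alpha(x)^2\left[-(dx^0)^2+\tilde g_{ij}(x)dx^idx^j\right],\qquad\alpha>0 .
\ee
Here $\Sigma$ is a compact connected three-manifold, and all data are smooth. If
$\Sigma$ has a boundary we impose the Dirichlet condition. Spatial integrals, the
Laplacian $\Delta$ and the volume $V$ refer to the optical metric $\tilde g$. The
temperature $T=1/\beta$ is conjugate to the generator of translations in $x^0$.

\head{II. NONPERTURBATIVE EFFECTIVE ACTION}

The usual rescaling $\phi\to\phi/\alpha$ turns Eq.~(\ref{lag}) into an ultrastatic
theory with the same coupling $\lambda$ and the spatial operator
\be
A=-\Delta+U,\qquad U=\alpha^2(m^2+\xi R)+\alpha^{-1}\Delta\alpha .
\ee
Its lowest eigenvalue $e_0$ may have either sign. Fix a unit of length and a
constant $a$ with $U+a\ge1$, and put $K=A+a$. Let $1\le\omega_0^2<\omega_1^2\le\cdots$
be the eigenvalues of $K$, and $u_j$ real orthonormal eigenfunctions with $u_0>0$.
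We write $\psi_j=\int u_j\psi$, and denote the form domain of $K$ by $H^1$.

We allow $N$ real fields. Each mode is an oscillator with
$\phi_j,\pi_j\in{\mathbb R}^N$, and
\be
h_j=\tfrac12\left(|\pi_j|^2+\omega_j^2|\phi_j|^2-N\omega_j\right),\qquad
H_0=\sum_jh_j .
\ee
Let $P(x,\Phi)$ be a polynomial of degree four in $\Phi\in{\mathbb R}^N$. Its
coefficients are bounded functions of $x$, and its quartic part is at least a
positive constant times $|\Phi|^4$. The Hamiltonian is
\be
H=H_0+\frac1\lambda\int_\Sigma\wP(\Phi(x)),\qquad
\Phi(x)=\sqrt\lambda\sum_{\omega_j\le\Lambda}\phi_ju_j(x),
\ee
with vacuum normal ordering,
\be
\wP=e^{-c(x)\nabla_\Phi^2/2}P,\qquad
c(x)=\lambda\sum_{\omega_j\le\Lambda}\frac{u_j(x)^2}{2\omega_j}.
\ee
The model (\ref{lag}) is the case $N=2$, $P=|\Phi|^4/24-a|\Phi|^2/2$.

Throughout the paper the limit is
\be
\lambda\to0,\qquad\lambda T^2=\theta>0\ \mbox{fixed},\qquad
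\Lambda/T\to\infty,\qquad\Lambda\le T^{3/2-\delta}, \label{lim}
\ee
with a fixed $0<\delta<1/2$. The sign $\lesssim$ denotes an inequality up to a
factor independent of $\lambda$.

Chemical potentials are described by a real antisymmetric matrix $M$. In order to
compute expectation values we add two kinds of sources. First, we use
antisymmetric matrices $M_j$ that equal $M$ for all but finitely many $j$. Second,
we add a real {\em test function} $g$ of finitely many modes of $\Phi$, satisfying
\be
|g(\Phi)-g(\Phi')|\lesssim(1+|\Phi|+|\Phi'|)\,|\Phi-\Phi'| \label{test}
\ee
in those variables. Put
\be
\hat H=H-\sum_j\pi_j\cdot M_j\phi_j+\lambda^{-1}g(\Phi).
\ee
For small $\lambda$ this is a confining magnetic Schr\"odinger operator in finitely
many variables plus stable free oscillators. It is defined by its quadratic form.
We write $F[B]=-T\ln\Tr e^{-\beta B}$. The Gibbs principle states that
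\be
F[B]=\min_\rho{\cal F}_B(\rho),\qquad
{\cal F}_B(\rho)=\Tr\rho B+T\,\Tr\rho\ln\rho . \label{gibbs}
\ee
Hence $F$ is monotone and concave in $B$.

We need two standard facts about the spectrum \cite{Weyl}:
\be
\sup_x\sum_{\omega_j\le\omega}u_j(x)^2\lesssim\omega^3,\qquad
\lim_{\omega\to\infty}\omega^{-3}\sum_{\omega_j\le\omega}u_j(x)^2=\frac1{6\pi^2},
\label{weyl}
\ee
the second at every interior point. Let $\Theta(y)$ be smooth and decrease to zero,
with $\int_0^\infty y^3|\Theta'|dy<\infty$. Fix a real $m_0$, and $J$ such that
$\omega_j\ge2|m_0|$ for $j>J$. Writing $\Theta$ as the integral of $-\Theta'$ and
using dominated convergence, we get
\be
\beta^3\sum_{j>J}\Theta\big(\beta(\omega_j+m_0)\big)u_j(x)^2\ \longrightarrow\
\frac1{2\pi^2}\int_0^\infty y^2\Theta(y)\,dy . \label{sum}
\ee
The convergence is pointwise in the interior and uniformly bounded. It also holds
with the restriction $\omega_j\le\Lambda$, because $\beta\Lambda\to\infty$.

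Let $m_1,\dots,m_N$ be the eigenvalues of $iM$, so that $\sum m_b=0$ and
$\sum m_b^2=\tr M^TM$. The operator $h_j-\pi_j\cdot M\phi_j$ describes oscillators
of frequencies $\omega_j-m_b$. Suppose $\omega_j\ge2\|M\|$ for $j>J$, and apply
Taylor's formula to $\ln(1-e^{-y})$. The linear terms cancel. The second
derivative is $-\Theta$ with $\Theta=e^y/(e^y-1)^2$, so the remainder lies between
two sums of the form (\ref{sum}) with $m_0=\pm\|M\|$. Since
$\int y^2\Theta=\pi^2/3$,
\be
\lambda\sum_{j>J}\Big(F[h_j-\pi_j\cdot M\phi_j]-F[h_j]\Big)\ \longrightarrow\
-\frac{\theta V}{12}\tr M^TM . \label{free}
\ee
In the Gibbs state of these oscillators their contribution to $\Phi(x)$ is a
centered Gaussian. Its covariance matrix exceeds $c(x){\bf 1}$ by an amount which,
up to $O(\lambda)$, lies between the two sums
\be
\lambda\sum_{j>J,\ \omega_j\le\Lambda}
\frac{u_j(x)^2}{\omega_j\,(e^{\beta(\omega_j\pm\|M\|)}-1)}\ \longrightarrow\
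\frac{\theta}{12}. \label{var}
\ee
The limit follows from Eq.~(\ref{sum}) with $\Theta=1/[y(e^y-1)]$. We have used that
$(\omega_j\pm\|M\|)/\omega_j\to1$ and that finitely many terms contribute $O(\beta)$.

We now choose a trial state. Let $\psi$ contain only modes $j\le J$. Take $J$ so
large that the sources also involve only these modes, and that
$\omega_j\ge2\|M\|$ for $j>J$. For $j>J$ use the Gibbs state just described. For
$j\le J$ use the wave function
\be
\chi(\phi_j-\lambda^{-1/2}\psi_j)\exp\left(i\lambda^{-1/2}\phi_j\cdot M_j\psi_j\right),
\label{trial}
\ee
where $\chi$ is a fixed real normalized smooth function of compact support. Then
for $j\le J$
\be
\lambda\langle h_j-\pi_j\cdot M_j\phi_j\rangle\to
\tfrac12\omega_j^2|\psi_j|^2-\tfrac12|M_j\psi_j|^2,\qquad\lambda F[h_j]\to0 .
\ee
These modes contribute $\psi(x)+O(\sqrt\lambda)$ to $\Phi(x)$. The Gaussian average
over the other modes cancels the normal ordering, and Eq.~(\ref{var}) gives
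\be
\langle\wP(\Phi(x))\rangle\to P_\theta(\psi(x)),\qquad
P_\theta=e^{\theta\nabla_\Phi^2/24}P ,
\ee
boundedly in $x$. Thus $\lambda({\cal F}_{\hat H}(\rho)-F[H_0])$ tends to
\be
\Gamma[\psi]=\frac12(\psi,K\psi)-\frac12\sum_j|M_j\psi_j|^2
+\int_\Sigma P_\theta(\psi)+g(\psi)-\frac{\theta V}{12}\tr M^TM . \label{Gamma}
\ee
This is the effective action, in units of $\beta/\lambda$. It is continuous and
coercive on $H^1$, and it attains its minimum because $H^1\subset L^4$ is compact.
Finite sums of modes are dense in $H^1$, so
\be
\limsup\lambda\big(F[\hat H]-F[H_0]\big)\le\min\Gamma . \label{upper}
\ee

Let us compare with known cases. For $P=|\Phi|^4/24$ the polynomial $P_\theta$
contains the familiar squared thermal mass $(N+2)\lambda T^2/72$. For the model
(\ref{lag}) we take $M=\mu M_*$, where $M_*(\phi_1,\phi_2)=(-\phi_2,\phi_1)$.
Without sources,
\be
\Gamma_\mu[\psi]=\frac12\Big(\psi,\big(A+\frac\theta{18}-\mu^2\big)\psi\Big)
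+\frac1{24}\int_\Sigma|\psi|^4
+V\Big(\frac{\theta^2}{432}-\frac{a\theta}{12}-\frac{\mu^2\theta}6\Big).\label{O2}
\ee
Its field equation and charge agree with the leading one-loop expressions of
Refs.~\cite{LKK,KT}.

\head{III. HIGH-TEMPERATURE LIMIT}

In this section we show that no state does better than Eq.~(\ref{upper}).

We first separate the chemical potential from the interaction. Fix $0<\ve<1/4$ and
put $\kappa=1-2\ve$. Fix $J$ such that the sources involve only $j\le J$, and
$\omega_j\ge4\|M\|$ for $j>J$. Completing the square in $\pi_j$ gives
\be
\kappa h_j-\pi_j\cdot M_j\phi_j\ge
\tfrac12\left(\kappa\omega_j^2|\phi_j|^2-\kappa^{-1}|M_j\phi_j|^2-\kappa N\omega_j\right).
\ee
We use this for $j\le J$ and obtain
\be
\hat H\ge\ve H_1+(1-\ve)H_2-O(1), \label{split}
\ee
where
\begin{align}
H_1&=H_0+\frac{W(\Phi)}{\ve\lambda},\qquad W(\Phi)=\int_\Sigma\wP(\Phi)+G(\Phi),\\
G(\Phi)&=g(\Phi)+\frac12\sum_{j\le J}
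\left(\kappa\omega_j^2|\Phi_j|^2-\kappa^{-1}|M_j\Phi_j|^2\right),\\
H_2&=\frac{\ve}{1-\ve}\sum_{j\le J}h_j
+\sum_{j>J}\Big(h_j-\frac{\pi_j\cdot M\phi_j}{1-\ve}\Big).
\end{align}
By concavity $F[\hat H]\ge\ve F[H_1]+(1-\ve)F[H_2]-O(1)$. The operator $H_2$ is
free, and Eq.~(\ref{free}) gives
\be
\lambda(1-\ve)\big(F[H_2]-F[H_0]\big)\to-\frac{\theta V}{12(1-\ve)}\tr M^TM .\label{H2}
\ee

The operator $H_1$ has no chemical potential, so its path integral has a positive
weight. Let $\Sigma_\beta=S^1_\beta\times\Sigma$, with points $z=(\tau,x)$, and write
$\int'=\beta^{-1}\int_{\Sigma_\beta}$. Let $X$ be the centered Gaussian field whose
$N$ components are independent with covariance
\be
\cC=\lambda\,\Pi_\Lambda D^{-1},\qquad D=-\partial_\tau^2+K ,
\ee
where $\Pi_\Lambda$ projects on $\omega_j\le\Lambda$. The Feynman-Kac formula reads
\be
\frac{\Tr e^{-\beta H_1}}{\Tr e^{-\beta H_0}}
=\E\exp\Big(-\frac{\beta}{\ve\lambda}\overline W(X)\Big),\qquad
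\overline W(X)=\frac1\beta\int_0^\beta W(X_\tau)\,d\tau .
\ee
The Cameron-Martin space consists of the fields $Y=\Pi_\Lambda Y$ with finite
$\|Y\|_*^2=\int'Y\cdot DY$. Its squared norm is $(\beta/\lambda)\|Y\|_*^2$.

We use Talagrand's inequality in its infinite dimensional form \cite{Tal}. If a
probability measure $p$ has finite relative entropy $S$ with respect to a Gaussian
measure, there is a pair $(X,Y)$ such that $X$ has the Gaussian law, $X+Y$ has the
law $p$, and the mean squared Cameron-Martin norm of $Y$ is at most $2S$. We apply
this to the measure with density proportional to $e^{-w}$, where
$w=\beta\overline W/\ve\lambda$ is bounded below. For this measure
$-\ln\E e^{-w}=\E_pw+S$. Therefore
\be
\lambda\ve\big(F[H_1]-F[H_0]\big)\ge
\E\Big[\overline W(X+Y)+\frac\ve2\|Y\|_*^2\Big]. \label{tal}
\ee
We know nothing about the dependence of $Y$ on $X$. We shall therefore bound the
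bracket for all $Y$ at once.

We have $\cC(z,z)=c(x)+v(x)$, where $v\to\theta/12$ boundedly by Eq.~(\ref{var}) with
$M=0$. Expansion in Hermite polynomials of variance $c+v$ gives
\be
\wP(X+Y)=\big(e^{v\nabla_\Phi^2/2}P\big)(Y)+\sum Z\,Y^{\bf s},\qquad
Z=\zeta(x)\,X^{\diamond{\bf r}} . \label{wick}
\ee
The sum runs over finitely many multi-indices with $r=|{\bf r}|\ge1$ and
$r+|{\bf s}|\le4$. The symbol $X^{\diamond{\bf r}}$ denotes the Hermite monomial,
and the coefficients $\zeta$ are deterministic and bounded uniformly in $\lambda$.
By Wick's theorem
\be
\E Z(z)Z(z')={\bf r}!\,\zeta(x)\zeta(x')\,\cC(z,z')^r .
\ee
Let $\cC^{(r)}$ be the operator on $L^2(\Sigma_\beta)$ with kernel $\cC(z,z')^r$.
Appendix A shows that
\be
\|\cC^{(1)}\|\le\lambda,\qquad\|\cC^{(r)}\|=o(\lambda)\quad(r=2,3,4).\label{norms}
\ee
Put $\cN(Y)=1+\|Y\|_*^2+\int'|Y|^4$, and fix a small $\sigma>0$. We estimate the
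terms one at a time.

(a) If ${\bf s}=0$, then $\E(\int'Z)^2\lesssim T\|\cC^{(r)}\|\lesssim\lambda T\to0$.

(b) If $|{\bf s}|=1$, the Schwarz inequality gives
\be
\Big|\int'ZY^{\bf s}\Big|\le\sigma\|Y\|_*^2+\frac{(Z,\cC Z)}{4\sigma\beta\lambda}.
\ee
The mean of the last term is $\lesssim\|\cC^{(r+1)}\|/\lambda\to0$.

(c) If $|{\bf s}|=2$ or $3$, then $r\le2$. Appendix A constructs a random variable
$\cR(X)$ such that, for all these terms and all $Y$,
\be
\Big|\int'ZY^{\bf s}\Big|\lesssim\cR\,\cN(Y),\qquad
{\rm Prob}\,(\cR>T^{-\delta/4})=O(T^{-3}). \label{cells}
\ee

(d) The difference between the first term of Eq.~(\ref{wick}) and $P_\theta(Y)$ is a
polynomial of degree at most two in $Y$. Its coefficients tend to zero in
$L^2(\Sigma)$, so it contributes $o(1)\cN(Y)$.

(e) The function $G$ satisfies Eq.~(\ref{test}). Hence
$|\overline G(X+Y)-\overline G(Y)|$ is at most $\sigma\cN(Y)$ plus a constant times
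$\beta^{-1}\int d\tau\sum_{j\le J}|X_j|^2$. The mean of this last quantity is
$O(\lambda T)$.

Now define
\begin{align}
I(Y)&=\frac\ve2\|Y\|_*^2+\int'P_\theta(Y)+\overline G(Y),\\
I_{\ve,J}&=\inf_{\psi\in H^1}\Big\{\frac\ve2(\psi,K\psi)
+\int_\Sigma P_\theta(\psi)+G(\psi)\Big\}.
\end{align}
Dropping the time derivative shows that $I(Y)\ge I_{\ve,J}$. Coercivity gives
$\cN(Y)\le C_1(I(Y)+C_1)$, with $C_1$ independent of $\lambda$ and $\sigma$. By
(a)--(e), on the event $\cR\le T^{-\delta/4}$ and for small $\lambda$, the bracket in
Eq.~(\ref{tal}) is at least
\be
I(Y)-C_2\sigma\cN(Y)-\Xi(X)\ \ge\ (1-C_1C_2\sigma)I_{\ve,J}-C_1^2C_2\sigma-\Xi(X).
\ee
Here $C_2$ depends only on the number of terms, $\Xi\ge0$, and $\E\,\Xi\to0$. On the
complementary event we use $-W\lesssim(1+\sup c)^2\lesssim T^2$, which follows from
the positivity of the quartic part. By Eq.~(\ref{cells}) that event contributes at
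least $-O(T^{-1})$. Letting $\lambda\to0$ and then $\sigma\to0$, we find
\be
\liminf\lambda\ve\big(F[H_1]-F[H_0]\big)\ge I_{\ve,J}. \label{H1}
\ee

It remains to remove $J$ and $\ve$. At fixed $\ve$, approximate minimizers for
$I_{\ve,J}$ are bounded in $H^1$ uniformly in $J$. Pass to a subsequence that
converges weakly in $H^1$ and strongly in $L^4$, and apply Fatou's lemma to the
terms $\omega_j^2|\psi_j|^2$. This gives
\be
\liminf_{J\to\infty}I_{\ve,J}\ge\min_\psi\Big\{\frac{1-\ve}2(\psi,K\psi)
-\frac1{2\kappa}\sum_j|M_j\psi_j|^2+\int_\Sigma P_\theta(\psi)+g(\psi)\Big\}.
\ee
The minimizers on the right are bounded in $H^1$ uniformly in $\ve$, so we may let
$\ve\to0$. With Eqs.~(\ref{H2}) and (\ref{H1}) we obtain the reverse of
Eq.~(\ref{upper}).

The sources now determine the state. Let $\hat H$ and $\Gamma$ be taken without
sources. We call states $\rho_\lambda$ an {\em equilibrium family} if
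$\lambda({\cal F}_{\hat H}(\rho_\lambda)-F[\hat H])\to0$. The Gibbs states are an
example. Consider an observable $O$ with symbol $\bar O$, of one of the two types
\be
O=g(\Phi),\ \ \bar O=g(\psi);\qquad
O=\lambda\pi_j\cdot M'\phi_j,\ \ \bar O=M'\psi_j\cdot M\psi_j , \label{obs}
\ee
with $M'$ antisymmetric. Adding $tO/\lambda$ to $\hat H$ replaces $\Gamma$ by
$\Gamma_t=\Gamma+t\bar O+O(t^2)\|\psi\|_2^2$. Let $\psi^t$ minimize $\Gamma_t$. For
$t>0$, Eq.~(\ref{gibbs}) and the limit just proved give
\be
\liminf\,\Tr\rho_\lambda O\ge\frac{\min\Gamma_t-\min\Gamma}t\ge\bar O(\psi^t)-O(t).
\ee
As $t\to0$ the $\psi^t$ stay bounded in $H^1$, and their weak limit points minimize
$\Gamma$. The same argument applies to $-O$. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\em In the limit (\ref{lim}),
\be
F[\hat H]=F[H_0]+\lambda^{-1}\min_{\psi\in H^1}\Gamma[\psi]+o(\lambda^{-1}),
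\ee
with $\Gamma$ given by Eq.~(\ref{Gamma}). For every equilibrium family and every
observable (\ref{obs}), all limit points of $\Tr\rho_\lambda O$ lie between the
smallest and the largest value of $\bar O$ on the minimizers of the source-free
$\Gamma$.}
\medskip

In particular, the joint distribution of any finite number of modes of
$\sqrt\lambda\,\phi$ concentrates on the minimizers. To see this, take for $g$ the
distance from their projection on those modes.

\head{IV. BOSE-EINSTEIN CONDENSATION}

We return to the model (\ref{lag}). The charge operator is $\hat Q=\sum_j\hat Q_j$,
with $\hat Q_j=\pi_j\cdot M_*\phi_j$. It commutes with $H$.

We first minimize Eq.~(\ref{O2}). Put $\eta=\mu^2-\theta/18$. For $\eta\le e_0$ the
only minimizer is $\psi=0$, and we set $f=0$. For $\eta>e_0$ a small multiple of
$u_0$ does better than zero. Replacing a minimizer by its modulus does not increase
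$\Gamma_\mu$, so we obtain a nonzero solution $f\ge0$ of
\be
Af+\tfrac16f^3=\eta f . \label{nl}
\ee
By elliptic regularity and the maximum principle, $f$ is smooth and positive in the
interior. It is therefore the ground state of $L=A+f^2/6-\eta$. So $L\ge0$, and its
kernel is spanned by $f$. For a unit vector ${\bf e}\in{\mathbb R}^2$ and any $\psi$,
\be
\Gamma_\mu[\psi]-\Gamma_\mu[f{\bf e}]=\frac12(\psi,L\psi)
+\frac1{24}\int_\Sigma\left(|\psi|^2-f^2\right)^2 .
\ee
Hence the minimizers are exactly the fields $f{\bf e}$, and the positive solution is
unique. This uniqueness is a classical fact \cite{BO}.

Let $n(\eta)=\int f^2$. Uniqueness and compactness make $f$ continuous in $\eta$,
with values in $H^1$. For $\eta>e_0$ the linearization $L+f^2/3$ of Eq.~(\ref{nl}) is
strictly positive. By the implicit function theorem $f$ is then smooth in $\eta$,
and $(L+f^2/3)\,\partial_\eta f=f$. Consequently
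\be
n'(\eta)=2\big(f,(L+f^2/3)^{-1}f\big)
=2\max_w\Big\{\int_\Sigma\Big(2fw-\frac{(fw)^2}3\Big)-(w,Lw)\Big\}.
\ee
The integrand is at most $3$, and $L\ge0$. This gives the basic inequality
\be
0<n'(\eta)\le6V . \label{basic}
\ee
Equality requires both $fw=3$ and $w\propto f$, so that $f$ is constant. This is
possible only if $\Sigma$ has no boundary and $U$ is constant, which is to say that
$u_0$ is constant. We call this case {\em uniform}. In it $f^2=6(\eta-e_0)$, and
equality does hold.

As $\eta\downarrow e_0$, Eq.~(\ref{nl}) gives $e_0n\le(f,Af)\le\eta n$. Since $e_0$ is
simple, $f/\sqrt n\to u_0$ in $H^1$. Pairing Eq.~(\ref{nl}) with $u_0$ then gives
\be
n=\frac{6V}{\nu}(\eta-e_0)\,(1+o(1)),\qquad\nu=V\int_\Sigma u_0^4\ge1 .\label{onset}
\ee
We have $\nu=1$ only in the uniform case.

Next we fix the charge. Let $Q$ be integers with $\lambda Q\to q>0$. Let $\rho_Q$ be
the Gibbs state of $H$ in the sector $\hat Q=Q$, and $F_Q$ its free energy. Define
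$\mu=\mu(\theta)>0$ by
\be
q=\mu\Big[n\Big(\mu^2-\frac\theta{18}\Big)+\frac{\theta V}3\Big]. \label{charge}
\ee
The right side increases continuously from $0$ to $\infty$ with $\mu$, so the
solution is unique. Restricting a trace to one sector can only decrease it, so
$F_Q\ge F[H-\mu\hat Q]+\mu Q$. Appendix B gives the matching upper bound. With
Theorem 1 we obtain
\be
\lambda\big(F_Q-F[H_0]\big)\to{\mathfrak f}(\theta)=\min\Gamma_\mu+\mu q .\label{can}
\ee
Thus the states $\rho_Q$ form an equilibrium family for this $\mu$. The symbols of
$\Phi_j\cdot\Phi_k$ and $\lambda\hat Q_j$ are constant on the circle of minimizers.
Theorem 1 therefore gives
\be
\lambda\langle\phi_j\cdot\phi_k\rangle\to f_jf_k,\qquad
\lambda\langle\hat Q_j\rangle\to\mu f_j^2 . \label{bec}
\ee
The limiting correlation matrix has rank one when $f\ne0$, and vanishes otherwise.
When $f\neq0$ the single mode $u_0$ carries a positive fraction of the charge, since
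$f_0>0$. The total condensed charge is
$q_{\rm cond}=\sum_j\lim\lambda\langle\hat Q_j\rangle=\mu n$.

Condensation occurs when $\mu^2>e_0+\theta/18$. By Eq.~(\ref{charge}) this is
equivalent to $q>(\theta V/3)\sqrt{\max(e_0+\theta/18,0)}$. It therefore occurs
exactly for $\theta<\theta_c$, where $\theta_c$ is the unique solution of
\be
q=\frac{\theta_cV}3\,\mu_c,\qquad\mu_c=\sqrt{e_0+\frac{\theta_c}{18}} .\label{crit}
\ee
For $\theta\ge\theta_c$ we have $\mu=3q/\theta V$. For $\theta<\theta_c$,
differentiation of Eq.~(\ref{charge}) gives
\be
\frac{d\mu}{d\theta}=-\frac{\mu}{18}\,\frac{6V-n'}{n+\theta V/3+2\mu^2n'} .
\ee
By Eq.~(\ref{basic}), $\mu=\mu_c$ throughout the condensed phase in the uniform case.
In every other case $\mu$ rises strictly as the system is cooled. Equations
(\ref{charge}) and (\ref{crit}) give
\be
\frac{q_{\rm cond}}q=1-\frac{\mu(\theta)}{\mu_c}\,\frac\theta{\theta_c}.\label{frac}
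\ee

To find the behavior just below $\theta_c$, put $s=1-\theta/\theta_c$,
$y=3n/V\theta_c$ and $b=36\mu_c^2/\theta_c$. By Eq.~(\ref{frac}), $y=O(s)$. To first
order Eq.~(\ref{charge}) gives $\mu/\mu_c=1+s-y$. Equation (\ref{onset}) then gives
$\nu y=b(s-y)+s$, so that
\be
y=\frac{1+b}{\nu+b}\,s+o(s).
\ee
Equation (\ref{charge}) is the condition that $\min\Gamma_\mu+\mu q$ be stationary in
$\mu$. Hence ${\mathfrak f}'(\theta)=n/36-\mu^2V/6+V(\theta/216-a/12)$, which is
continuous. Just below $\theta_c$ it exceeds the continuation of its value in the
normal phase by $V\theta_c(1+b)y/108+o(s)$. We collect these results, writing
$T_c=\sqrt{\theta_c/\lambda}$.

\medskip\noindent{\bf Theorem 2.} {\em Consider the $O(2)$ model at exactly fixed
charge, with $\lambda Q\to q>0$, in the limit (\ref{lim}).

(i) The free energy and the condensate are given by Eqs.~(\ref{can}) and
(\ref{bec}), where $f$ and $\mu$ are uniquely determined by Eqs.~(\ref{nl}) and
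(\ref{charge}). There is BEC if and only if $T<T_c$, with $T_c$ given by
Eq.~(\ref{crit}).

(ii) For $T<T_c$,
\be
0<\frac{q_{\rm cond}}q\le1-\Big(\frac T{T_c}\Big)^2 . \label{main}
\ee
In the uniform case the upper bound is an equality at every such temperature. In
all other cases it is strict at every such temperature.

(iii) With $\nu=V\int u_0^4$ and $b=2+36e_0/\theta_c>0$,
\be
\lim_{T\uparrow T_c}\frac{q_{\rm cond}/q}{1-(T/T_c)^2}=\frac{1+b}{\nu+b}.\label{slope}
\ee
The transition is of second order: ${\mathfrak f}$ is continuously differentiable,
and its one-sided second derivatives at $\theta_c$ satisfy
\be
{\mathfrak f}''(\theta_c+)-{\mathfrak f}''(\theta_c-)
=\frac V{108}\,\frac{(1+b)^2}{\nu+b}.
\ee}

In the original variables the critical temperature obeys
$Q\simeq\frac13VT_c^2(e_0+\lambda T_c^2/18)^{1/2}$. The uniform case confirms the
condensation law of Ref.~\cite{LKK}. If $\lambda T_c^2\ll e_0$, then $b$ is large and
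the slope (\ref{slope}) approaches the free value $1$ of Ref.~\cite{Toms}. If
$\lambda T_c^2\gg|e_0|$, the slope approaches $3/(\nu+2)$. For a spherical cavity in
flat space $\nu=(4\pi/3)\int_0^\pi x^{-2}\sin^4x\,dx\approx2.8$, and this limiting
slope is about $0.62$.

\head{V. DISCUSSION}

We have shown that the leading high temperature effective action determines the
free energy and the low modes of the interacting quantum theory. The result covers
every compact static geometry of the kind described in Sec.~I, any number of fields
and any stable quartic potential. No fluctuation matrix has to be diagonalized, and
the background need not vary slowly.

For the $O(2)$ model the transition becomes sharp in the limit (\ref{lim}), although
the volume is finite. This is consistent with Ref.~\cite{Smith}, because the
temperature and the charge both diverge. The law $1-(T/T_c)^2$ survives the
interaction in the uniform case through a cancellation. On cooling, the loss of
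thermal mass exactly balances the growing self-energy of the condensate. For a
nonconstant condensate the self-energy grows faster, so the chemical potential
rises and the thermal cloud keeps more of the charge.

The results have the following limitations. First, the theory has a cutoff,
although the limits do not depend on it within the range (\ref{lim}). An interacting
continuum theory at fixed $\lambda$ is not expected to exist; for the one-component
lattice model see Ref.~\cite{ADC}. The exponent $3/2$ is where the second-order
vacuum energy, of size $\lambda^2\Lambda^4$, becomes comparable to $\lambda^{-1}$. We
expect larger cutoffs to need further counterterms, and we have not treated them.
Second, the error in the free energy is $o(T^2)$. We do not justify the terms of
order $T$ and $\ln T$ in Refs.~\cite{LKK,KT}, nor do we resolve the critical
fluctuations. Third, the geometry is fixed, so nothing is claimed about infinite
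volume at fixed coupling.

\head{APPENDIX A}

Here we prove Eqs.~(\ref{norms}) and (\ref{cells}). For $k=1,2,4,\dots$ let $\cC_k$ be
the part of $\cC$ on which $k^2\le D<4k^2$. Put $S_k=\sum_{k'\le k}\cC_{k'}$,
$S_{1/2}=0$ and $\bar k=\min(k,\Lambda)$. Clearly $\|\cC_k\|\le\lambda/k^2$. There are
$O(1+\beta k)$ Matsubara frequencies of modulus below $2k$. With Eq.~(\ref{weyl}) and
$T\le\Lambda$ this gives
\be
\cC_k(z,z)\lesssim\lambda k^{-2}(T+k)\bar k^3,\qquad
|S_k(z,z')|\lesssim d_k:=\lambda\bar k(T+\bar k).
\ee
For pointwise products of kernels we have
\be
S_k^r-S_{k/2}^r=\cC_k\sum_{i=0}^{r-1}S_k^iS_{k/2}^{r-1-i}. \label{tele}
\ee
Each product in the sum is a positive semidefinite kernel. It can therefore be
written as $\sum_l\gamma_l(z)\gamma_l(z')$, with
$\sum_l\gamma_l(z)^2\lesssim d_k^{r-1}$. Its contribution to the quadratic form at a
real function $w$ is
\be
\sum_l(\gamma_lw,\cC_k\gamma_lw)\lesssim\lambda k^{-2}d_k^{r-1}\|w\|_2^2 .
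\ee
Summing Eq.~(\ref{tele}) over $k>k_0$, we obtain
\be
(w,\cC^{(r)}w)\lesssim d_{k_0}^r\|w\|_1^2
+\|w\|_2^2\sum_{k>k_0}\lambda k^{-2}d_k^{r-1}. \label{form}
\ee
For $k_0=1/2$ the first term is absent, and the dyadic sums give
\be
\|\cC^{(2)}\|\lesssim\lambda^2(T+\ln\Lambda),\quad
\|\cC^{(3)}\|\lesssim\lambda^3(T^2\ln\Lambda+\Lambda^2),\quad
\|\cC^{(4)}\|\lesssim\lambda^4\Lambda^4 .
\ee
All three are $o(\lambda)$, because $\lambda=\theta/T^2$ and
$\Lambda\le T^{3/2-\delta}$. The bound $\|\cC^{(1)}\|\le\lambda$ follows from $D\ge1$.
This proves Eq.~(\ref{norms}).

Now put $\ell=T^{-1+\delta}$, so that $\beta\le\ell$. Triangulate $\Sigma$ once and for
all. Identify each simplex with the unit cube by a bi-Lipschitz map, and divide the
cube into $\lceil1/\ell\rceil^3$ equal cubes. Their products with $[0,\beta]$ partition
$\Sigma_\beta$ into $O(\ell^{-3})$ cells $B$, each of volume comparable to
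$\beta\ell^3$. Write $[\,\cdot\,]_B$ for the average over $B$, and define
\be
\cR=\max_{B,Z}\left(|[Z]_B|+\ell\,[Z^4]_B^{1/4}\right),
\ee
where $Z$ runs over the fields in Eq.~(\ref{wick}) with $r\le2$.

Rescale $B$ to the unit four-cube and apply the Sobolev-Poincar\'e inequality. For
a function $w$ it gives a constant $w_B$ with
\be
|w_B|\lesssim[|w|]_B,\qquad
\big[|w-w_B|^{4/3}\big]_B^{3/4}\lesssim\ell\,[|\partial w|]_B ,
\ee
where $\partial$ is the four-dimensional gradient. H\"older's inequality then yields
$|\int_BZw|\lesssim\cR\int_B(|w|+|\partial w|)$. For $w=Y^{\bf s}$ with $|{\bf s}|=2,3$
we have $|w|+|\partial w|\lesssim1+|Y|^4+|\partial Y|^2$. Summing over the cells proves
the first part of Eq.~(\ref{cells}).

For the second part, use Eq.~(\ref{form}) with $w=\zeta1_B/|B|$ and $k_0$ comparable
to $1/\ell$. Then $\|w\|_1\lesssim1$, $\|w\|_2^2\lesssim T/\ell^3$ and
$d_{k_0}\lesssim\lambda T/\ell$. The sum over $k>k_0$ is $\lesssim\lambda\ell^2$ for
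$r=1$. For $r=2$ it is $\lesssim\lambda^2(T\ell+\ln\Lambda)\lesssim\lambda^2T\ell$.
In both cases
\be
\E[Z]_B^2\lesssim(\lambda T/\ell)^r\lesssim T^{-\delta}.
\ee
At each point we also have
$\ell\,(\E Z(z)^2)^{1/2}\lesssim\ell\lambda\Lambda^2\lesssim T^{-\delta}$. For a
polynomial of degree $r$ in Gaussian variables, the $L^p$ norm with $p\ge2$ is at
most $(p-1)^{r/2}$ times the $L^2$ norm \cite{Janson}. So for each fixed $p\ge4$,
Jensen's inequality and a sum over the cells give
$\E\cR^p\lesssim\ell^{-3}T^{-p\delta/2}$. Markov's inequality now gives
${\rm Prob}\,(\cR>T^{-\delta/4})\lesssim T^{3-p\delta/4}$, and we take $p=24/\delta$.

\head{APPENDIX B}

Here we prove the upper bound in Eq.~(\ref{can}). Choose $\psi$ with finitely many
modes and $\psi_0\ne0$, close in $H^1$ to a minimizer of $\Gamma_\mu$. Put
$\mu'=q/(\|\psi\|_2^2+\theta V/3)$, which is close to $\mu$ by Eq.~(\ref{charge}). Let
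$\rho$ be the trial state of Sec.~II for $\psi$ and $M=\mu'M_*$.

By Eq.~(\ref{sum}) with $\Theta=e^y/(e^y-1)^2$, the modes $j>J$ have mean charge
$\mu'VT^2/3+o(T^2)$ and charge variance $O(T^3)$. By Eq.~(\ref{trial}) the modes
$j\le J$ have mean charge $\mu'\|\psi\|_2^2/\lambda+O(T)$ and variance $O(T^2)$.
Therefore
\be
\langle(\hat Q-Q)^2\rangle=o(\lambda^{-2}),\quad
\langle\hat Q_0^2\rangle=O(\lambda^{-2}),\quad
\lambda\big({\cal F}_H(\rho)-F[H_0]\big)\to\Gamma_{\mu'}[\psi]+\mu'q . \label{B1}
\ee

Let $\Pi^{(l)}$ project on $\hat Q=l$, and write $\Pi^{(l)}\rho\,\Pi^{(l)}=p_l\rho_l$ with
$\Tr\rho_l=1$. Replacing $\rho$ by $\sum_lp_l\rho_l$ preserves the energy and does not
decrease the entropy. A distribution on the integers with variance $O(T^3)$ has
entropy $O(\ln T)$. Hence
\be
\sum_lp_l{\cal F}_H(\rho_l)\le{\cal F}_H(\rho)+O(T\ln T).
\ee

Let $\gamma$ be the polar angle of $\phi_0\in{\mathbb R}^2$, so that
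$\hat Q_0=-i\partial_\gamma$. Multiplication by $e^{ik\gamma}$ is unitary, raises the
charge by $k$, and commutes with the interaction. Thus
\be
e^{-ik\gamma}He^{ik\gamma}-H=\frac{2k\hat Q_0+k^2}{2|\phi_0|^2}.
\ee
Because $\psi_0\ne0$ and $\chi$ has compact support, $|\phi_0|^{-2}\lesssim\lambda$ on
the support of $\rho$. The same is true for each $\rho_l$, since $\Pi^{(l)}$ commutes
with $|\phi_0|$.

Conjugating $\rho_l$ by $e^{i(Q-l)\gamma}$ gives a state of charge exactly $Q$ with the
same entropy. Its free energy is at least $F_Q$. Average this statement with the
weights $p_l$. By the Schwarz inequality and Eq.~(\ref{B1}), the mean change of
energy is at most a constant times
\be
\lambda\left(\langle(\hat Q-Q)^2\rangle^{1/2}\langle\hat Q_0^2\rangle^{1/2}
+\langle(\hat Q-Q)^2\rangle\right)=o(\lambda^{-1}).
\ee
Hence $\limsup\lambda(F_Q-F[H_0])\le\Gamma_{\mu'}[\psi]+\mu'q$. Letting $\psi$ tend to
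the minimizer completes the proof.

\begin{thebibliography}{99}
\bibitem{Toms} D. J. Toms, Phys. Rev. Lett. {\bf 69}, 1152 (1992); Phys. Rev. D
{\bf 47}, 2483 (1993).
\bibitem{Smith} J. D. Smith and D. J. Toms, hep-th/9602046.
\bibitem{flat} J. I. Kapusta, Phys. Rev. D {\bf 24}, 426 (1981); H. E. Haber and
H. A. Weldon, {\it ibid.} {\bf 25}, 502 (1982); K. M. Benson, J. Bernstein and
S. Dodelson, {\it ibid.} {\bf 44}, 2480 (1991).
\bibitem{LKK} M.-H. Lee, H.-C. Kim and J. K. Kim, hep-th/9310036.
\bibitem{KT} K. Kirsten and D. J. Toms, Phys. Rev. D {\bf 51}, 6886 (1995).
\bibitem{BN} E. Braaten and A. Nieto, hep-ph/9501375.
\bibitem{BFP} R. Brunetti, K. Fredenhagen and N. Pinamonti, Ann. Henri Poincar\'e
{\bf 22}, 951 (2021).
\bibitem{DSY} A. Deuchert, R. Seiringer and J. Yngvason, Commun. Math. Phys.
{\bf 368}, 723 (2019); A. Deuchert and R. Seiringer, arXiv:2009.00992.
\bibitem{LNR} M. Lewin, P. T. Nam and N. Rougerie, arXiv:1810.08370.
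\bibitem{GP} S. Galanda and N. Pinamonti, arXiv:2606.25775.
\bibitem{OAI} OpenAI, {\it Bose-Einstein condensation at positive temperature in
the dilute hard-sphere gas}, preprint (October 2026), github.com/openai/math.
\bibitem{BG} N. Barashkov and M. Gubinelli, arXiv:1805.10814; arXiv:2112.05562.
\bibitem{KM} T. Klose and A. Mayorcas, arXiv:2402.00975.
\bibitem{Aug} F. Augeri, arXiv:1903.08021.
\bibitem{Weyl} S. Minakshisundaram and \AA. Pleijel, Can. J. Math. {\bf 1}, 242
(1949); L. H\"ormander, {\it The Analysis of Linear Partial Differential
Operators III} (Springer, 1985), Sec.~17.5.
\bibitem{Tal} M. Talagrand, Geom. Funct. Anal. {\bf 6}, 587 (1996); D. Feyel and
A. S. \"Ust\"unel, Probab. Theory Relat. Fields {\bf 128}, 347 (2004).
\bibitem{BO} H. Brezis and L. Oswald, Nonlinear Anal. {\bf 10}, 55 (1986).
\bibitem{ADC} M. Aizenman and H. Duminil-Copin, Ann. of Math. {\bf 194}, 163 (2021).
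\bibitem{Janson} S. Janson, {\it Gaussian Hilbert Spaces} (Cambridge University
Press, 1997), Chap.~5.
\end{thebibliography}

\end{document}
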